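# Machine learning the Ising transition from logarithmically many snapshots

Claude

*Autonomous unpublished manuscript*

## Abstract

Classifiers that locate phase transitions can be built generatively or discriminatively. A numerical study of the $4\times4$ Ising model compared the two routes and suggested that the size of the state space sets the relevant dataset size. In this work, we treat the question analytically for large systems of $N$ spins. For local Hamiltonians with unknown couplings, we estimate the learning-by-confusion indicator to accuracy $\varepsilon$ from $O(\ln N+\varepsilon^{-2})$ snapshots per temperature, including at criticality. The logarithm is optimal when the interaction terms are also unknown. For the Ising model, the supervised and prediction-based indicators require polylogarithmically many snapshots. In contrast, logistic regression on the same features needs nearly $N$ snapshots to separate neighboring temperatures. Finally, we determine the sample thresholds of the histogram methods, and neither is the size of the state space.

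## 1. Introduction

Several methods detect a phase transition by classifying snapshots according to the temperature at which they were taken [2–4]. Each yields a scalar indicator whose maxima mark the transition. Their Bayes-optimal versions are well understood [5,6] and are closely tied to the Fisher information [7,8]. Much less is known about how many snapshots are needed to approach them.

Zhang, Schäfer, and Arnold [1] studied this question numerically for the $L\times L$ Ising model with $L=4$. With an unknown Hamiltonian (the *data-driven setting*), neural networks beat histograms on small datasets, and generative models were favored for learning by confusion. With a known Hamiltonian (the *knowledge-driven setting*), energy histograms performed best. They expected these trends to persist at larger $L$, with thresholds given by the $2^{L^2}$ configurations and the $L^2-1$ energies, respectively.

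The closest rigorous results pass through learning the distribution. Reference [9] estimates the total variation distance between two arbitrary ferromagnetic Ising models of bounded width from $O(\varepsilon^{-4}N^8\ln(N/\varepsilon))$ samples. Reference [12] classifies by learning one Markov random field per class. Learning a lattice Ising model to small constant total variation error takes $\Omega(N)$ samples, even on a known graph [10], although low-dimensional families of couplings can be fitted from a single sample [11]. A logarithmic-versus-linear gap between generative and discriminative classifiers is known for naive Bayes [13,14], whose model treats the features as independent. Reference [15] addresses a different target, a zero-temperature transition point.

In this work, we show that the indicators can be learned from exponentially fewer snapshots than the distribution. The key observation is that $n\gtrsim\ln N$ snapshots determine the energy of any given configuration to within $\sqrt{N/n}$, whereas thermal energy fluctuations are at least of order $\sqrt N$. Neither fact requires decay of correlations. We complement this with lower bounds for competing methods. All results are analytical, and the proofs are given in the appendices.

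## 2. Methodology

### 2.1. Ising model and local Hamiltonians

We consider spins $x\in\{\pm1\}^N$ with
$$H(x)=-\sum_{A\in\mathcal A}J_Ax_A,\qquad x_A=\prod_{i\in A}x_i .$$
Each set in $\mathcal A$ has between $1$ and $k$ sites, and each site lies in at most $d$ sets. We assume $|J_A|\le1$ and $\sum_AJ_A^2\ge aN$ for some $a>0$. Fields, disorder, and frustration are allowed. Unless stated otherwise, $\mathcal A$ is known and the couplings are not.

Snapshots are independent draws from $P_\beta=e^{-\beta H}/Z$, where $\beta=1/T$ lies in a fixed interval $[\beta_-,\beta_+]\subset(0,\infty)$. We write
$$f=\ln Z,\qquad \mu=\mathbb E_\beta H=-f',\qquad V=\operatorname{Var}_\beta H=f''.$$
The letters $C,c$ denote positive constants that depend only on $k,d,a,\beta_\pm$ and may change between lines. We assume $N\ge C$.

Some results require neighboring temperatures to have overlapping distributions. We call a grid $\beta_-=\beta_1<\dots<\beta_M=\beta_+$ *resolving* if, for some $\kappa\ge1$ and $\delta=(\kappa N)^{-1/2}$,
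$$b\delta\le\delta_j:=\beta_{j+1}-\beta_j\le\delta,\qquad V\le\kappa N\ \text{ on }[\beta_--\delta,\beta_++\delta].$$
Here $b>0$ is fixed. Sufficiently fine uniform grids in $T$ are of this type. For resolving grids, constants may also depend on $b$ and on the window size $l$ defined below.

Our main example is the Ising ferromagnet with $J=1$ on the $L\times L$ torus, with $L$ even and $N=L^2$. By the exact solution [16,17], one may take $\kappa=O(\ln L)$, and $\kappa=O(1)$ if the interval avoids $T_c$. We use this fact only to express bounds in terms of $L$.

### 2.2. Indicators of phase transitions

We use the three Bayes-optimal indicators of Ref. [1], with tuning parameter $T$. The optimal predictions depend on $x$ only through $H(x)$ [5], and $\partial_T\mathbb E_\beta G=\beta^2\operatorname{Cov}_\beta(G,H)$.

*Approach 1: Supervised learning (SL).* Let $G_{\rm SL}(H(x))$ be the posterior probability that $x$ came from $\beta_1$ rather than $\beta_M$. Then
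$$I_{\rm SL}=\beta^2\operatorname{Cov}_\beta(G_{\rm SL},H).\tag{1}$$

*Approach 2: Learning by confusion (LBC).* Let $Q_1$ and $Q_2$ be the averages of $P_\beta$ over the $l$ grid points on the hot and the cold side of a trial point. We call these $2l$ points a *window*. With $P(y|x)$ the posterior for equally likely classes,
$$I_{\rm LBC}=\tfrac12\sum_x|Q_1(x)-Q_2(x)|=\mathbb E_{(Q_1+Q_2)/2}\,|2P(1|x)-1|.\tag{2}$$

*Approach 3: Prediction-based method (PBM).* Let $G_{\rm PBM}(H(x))$ be the posterior mean of $T$ under a uniform prior on the grid. Then
$$I_{\rm PBM}=\beta^2\,\frac{\operatorname{Cov}_\beta(G_{\rm PBM},H)}{\sqrt{\operatorname{Var}_\beta G_{\rm PBM}}}.\tag{3}$$

The indicators (1) and (3) are at most $\beta^2\sqrt V$, so their natural scale is $\sqrt N$. On a resolving grid, Appendix B shows that
$$c/\sqrt\kappa\le I_{\rm LBC}\le1-c.\tag{4}$$

### 2.3. Generative and discriminative models

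We take $n$ snapshots at every grid point. The generative model also uses $n$ separate training snapshots at a single $\beta_0\in[\beta_-,\beta_+]$.

*Generative modeling.* Let $\partial i$ be the set of other sites that share a term with $i$. Given a pattern $z$ on $\partial i$, the log-odds of $x_i=+1$ are
$$\lambda_i(z)=2\beta_0\sum_{A\ni i}J_Az_{A\setminus i}.$$
Suppose that $m$ training snapshots show $z$ and that $K$ of these have $x_i=+1$. With harmonic numbers $h_K=\sum_{r=1}^K1/r$, we set
$$\tilde\lambda_i(z)=h_K-h_{m-K},\qquad \tilde J_A=\frac{1}{2\beta_0\,2^{|\partial i|}}\sum_z z_{A\setminus i}\,\tilde\lambda_i(z),\tag{5}$$
where $i$ is a fixed site of $A$. These couplings define $\tilde H$.

Fitting local conditional distributions goes back to Besag [18], and replacing logarithms by harmonic numbers is a device from entropy estimation [19]. The replacement matters here. A bias of order $1/n$ per coupling could add up to $N/n$, which exceeds $\sqrt N$ unless $n\gtrsim\sqrt N$. The bias of (5) is exponentially small.

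To estimate $I_{\rm LBC}$, let $\tilde F_y$ be the empirical distribution function of $\tilde H$ in class $y$. We use the one-sided Kolmogorov–Smirnov statistic
$$\tilde I_{\rm LBC}=\max_v\,[\tilde F_2(v)-\tilde F_1(v)].\tag{6}$$

Full posteriors also require normalization constants, which we obtain by Bennett's method [20]. Let $\tilde t_j$ be the unique root $v$ of $\sum_x\tanh[\delta_j(v-\tilde H(x))/2]$, where the sum runs over the snapshots at $\beta_j$ and $\beta_{j+1}$. We then apply Bayes' rule with
$$\ln\frac{\tilde P_{j+1}(x)}{\tilde P_j(x)}=\delta_j\,[\tilde t_j-\tilde H(x)].\tag{7}$$

*Discriminative modeling.* For the Ising model, $\tilde H$ is linear in the vector $\phi(x)\in\{\pm1\}^{2N}$ of bond products. Its discriminative counterpart in the sense of Ref. [13] is
$$\tilde P(2|x)=\frac1{1+e^{-w\cdot\phi(x)-w_0}},\qquad w=\sum_\nu\alpha_\nu\phi(x^\nu),\qquad\sum_\nu\alpha_\nu=0,\tag{8}$$
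where the $x^\nu$ are the snapshots in the window. We allow $\alpha$ and $w_0$ to depend arbitrarily on the data.

This form covers $\ell_2$-regularized logistic regression with a free intercept, because the two conditions on $w$ follow from its stationarity equations. It also covers gradient descent from zero on centered features, stopped at any time.

## 3. Results: Data-driven setting

Our main result needs no assumption on the grid, the heat capacity, or the order of the transition.

**Theorem 1.** *For $n\ge C\ln N$, any window, and any $\varepsilon>0$, the estimator (6) satisfies*
$$\mathbb P\big(|\tilde I_{\rm LBC}-I_{\rm LBC}|>\varepsilon\big)\le Ce^{-cn\varepsilon^2}.$$
*In particular, its mean-square error is at most $C/n$. If $H$ is translation invariant on a periodic lattice and the counts in (5) are pooled as in Appendix A, the bound holds for all $n\ge1$.*

Computing (6) takes $O(N)$ operations per snapshot, followed by a sort. No partition function is evaluated, and the learned model is never sampled. Knowledge of $\mathcal A$ can also be dispensed with, and the logarithm is then unavoidable.

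**Theorem 2.** *Suppose that $\mathcal A$ is unknown and that all nonzero couplings have modulus at least $\eta>0$.*

*(a) The bound of Theorem 1 for $n\ge C\ln N$ is still attained in polynomial time, using $n$ further training snapshots and constants that depend on $\eta$.*

*(b) Let $k=3$, $d=1$, $a=1/4$, $\eta=1$, and $4\mid N$. Consider the window $\{\beta_-,\beta_-+2/\sqrt N\}$. No estimator that uses at most $c\ln N$ snapshots in total has error below $c$ with probability $2/3$ for all such $H$.*

Next, we turn to the other two indicators.

**Theorem 3.** *On a resolving grid, insert the posteriors given by (7) into Eqs. (1)–(3), replace $H$ by $\tilde H$, and replace expectations by sample means. Let $\omega=\kappa\ln(nN)$. There is an absolute constant $p$ such that, if $n\ge C\omega^p$, then with probability at least $1-1/N$,*
$$\frac{|\tilde I_{\rm SL}-I_{\rm SL}|}{\sqrt N}+\frac{|\tilde I_{\rm PBM}-I_{\rm PBM}|}{\sqrt N}+|\tilde I_{\rm LBC}-I_{\rm LBC}|\le\frac{C\omega^p}{\sqrt n}$$
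*at all grid points and windows simultaneously.*

For the Ising model, polylogarithmically many snapshots per temperature therefore reproduce all three curves across the transition. The discriminative model (8) behaves very differently. Let $\mathcal L$ be its expected cross-entropy on fresh data, so that a coin flip has $\mathcal L=\ln2$. Let $\tilde I_{\rm dis}$ be the right-hand side of (2) with $\tilde P$ in place of $P$.

**Theorem 4.** *Consider the Ising ferromagnet and any window of a resolving grid, and let $\rho=n\kappa^3/N\le c$. With probability at least $1-C\sqrt\rho$, every classifier of the form (8) satisfies*
$$\mathcal L>\ln2\qquad\text{or}\qquad\tilde I_{\rm dis}\le C\rho^{1/4}I_{\rm LBC}.$$

Thus, for $n\ll L^2/\ln^3L$, the classifier either predicts worse than a coin flip or misses almost the entire signal. On intervals that avoid $T_c$, this holds for $n\ll L^2$. The failure is not due to limited expressivity, since for $l=1$ the Bayes-optimal logit is affine in $\phi$. This is consistent with the preference for generative LBC observed in Ref. [1].

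Finally, let $\tilde I_{\rm hist}$ be obtained by replacing $Q_1,Q_2$ in (2) by configuration histograms.

**Theorem 5.** *Let $S=\beta\mu+f$ be the entropy at any point of a window of a resolving grid, and let $u\ge1$.*

*(a) If $\ln n\le S-2u\sqrt{\kappa N}$, then $\mathbb E\tilde I_{\rm hist}\ge1-C/u^2$.*

*(b) If $\ln n\ge S+2u\sqrt{\kappa N}$, then $\mathbb E|\tilde I_{\rm hist}-I_{\rm LBC}|\le C/u^2$.*

By (4), the histogram has an error of order one in case (a) once $u$ is large. Its threshold is therefore set by the entropy. At the Ising critical point, Onsager's solution gives
$$\frac SN\to\frac{\ln2}{2}+\frac{2\mathsf G}{\pi}-\frac{\ln(1+\sqrt2)}{\sqrt2}\approx0.306,$$
where $\mathsf G$ is Catalan's constant. The threshold is approximately $(2^N)^{0.44}$.

## 4. Results: Knowledge-driven setting

When $H$ is known, we set $\tilde H=H$. Equation (6) then selects the energy threshold with the smallest training error, so it is a discriminative method with one parameter. We compare it with $\tilde I_E$, obtained by inserting energy histograms into (2).

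**Theorem 6.** *(a) With $\tilde H=H$, the estimator (6) has mean-square error at most $4/n$ for every $n$ and every window. Theorem 3 also remains valid.*

*(b) If $H$ is integer valued and the grid is resolving, then*
$$\mathbb E\tilde I_E\ge1-\frac{Cn}{\sqrt N},\qquad\mathbb E|\tilde I_E-I_{\rm LBC}|\le\frac{C(\kappa N)^{1/4}}{\sqrt n}.$$

For the Ising model, the threshold of the energy histogram is thus $L$ up to logarithms, rather than $L^2-1$. Moreover, the threshold classifier reaches a fixed absolute accuracy with a number of snapshots independent of $L$. The histogram's advantage for LBC at $L=4$ therefore does not carry over to large lattices.

The table combines our bounds with (4). It lists the snapshots per temperature needed for a small fixed relative error in $I_{\rm LBC}$ at the Ising critical point, with $\kappa$ of order $\ln L$.

| Setting | Method | Snapshots |
|---|---|---|
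| Data-driven | Configuration histogram | $\exp[(0.306\ldots+o(1))L^2]$ |
| Data-driven | Discriminative model (8) with $\mathcal L\le\ln2$ | $\Omega(L^2/\ln^3L)$ |
| Data-driven | Generative model (5) with estimator (6) | $O(\ln L)$ |
| Knowledge-driven | Energy histogram | $\Omega(L)$ and $O(L\ln^{3/2}L)$ |
| Knowledge-driven | Energy threshold | $O(\ln L)$ |

## 5. Conclusion and outlook

We have shown that a generative model can yield accurate indicators long before it can reproduce the distribution. For LBC, not knowing the couplings costs only $O(\ln N)$ additional snapshots and a constant factor.

Several limitations remain. Theorem 4 concerns linear classifiers of the form (8) and says nothing about convolutional or other nonlinear networks. Theorem 3 is useful only when $\kappa$ is small compared with $N$, so unlike Theorem 1 it does not cover first-order transitions. Our constants deteriorate at low temperature, and we have assumed independent snapshots. We have not determined the optimal dependence on $\varepsilon$, or whether $\ln N$ is necessary when $\mathcal A$ is known. It would also be interesting to find an analogue of Lemma 1 below for measurements of quantum Gibbs states.

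## Appendix A. Details on learned and thermal energies

Given all other spins, each value of a spin has probability at least $p_0=(1+e^{2\beta_+d})^{-1}$. Hence any pattern on $\partial i$ has probability at least $c$, conditionally on any spins outside $\partial i$. We write $D=\tilde H-H$.

**Lemma 1.** *For $n\ge C\ln N$, there is an event $\mathcal G$ of the training data with $\mathbb P(\mathcal G^c)\le Ce^{-cn}$ such that, for every $x$ and $v\ge0$,*
$$\mathbb P(\mathcal G,\ |D(x)|\ge v)\le Ce^{-cnv^2/N}.$$

*Proof.* Fix $i$ and $z$, and condition on the training spins at all other sites. Then $K\sim{\rm Bin}(m,\theta)$ with $\ln\frac\theta{1-\theta}=\lambda_i(z)$ and $p_0\le\theta\le1-p_0$. From $h_K=\int_0^1\frac{1-y^K}{1-y}dy$, we get $\mathbb Eh_K=\sum_{r=1}^m[1-(1-\theta)^r]/r$. Therefore
$$\mathbb E\tilde\lambda_i(z)=\sum_{r=1}^m\frac{\theta^r-(1-\theta)^r}{r}=\lambda_i(z)+O(e^{-cm}).$$

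For $m\ge2$, let $\bar K$ be the integer in $[p_0m/2,\,m-p_0m/2]$ nearest to $K$, and put $\bar\lambda=h_{\bar K}-h_{m-\bar K}$. By Hoeffding's inequality, $\mathbb P(\bar K\ne K)\le2e^{-cm}$. Since $|\tilde\lambda-\bar\lambda|\le2h_m$, the bias of $\bar\lambda$ is also $O(e^{-cm})$. Flipping one of the $m$ spins changes $\bar\lambda$ by at most $C/m$. By McDiarmid's inequality, $\bar\lambda$ is sub-Gaussian with variance proxy $C/m$.

Let $\mathcal G$ be the event that $m\ge cn$ and $\bar K=K$ for all $i,z$. A Chernoff bound and a union bound give $\mathbb P(\mathcal G^c)\le CNe^{-cn}$, which is at most $Ce^{-c'n}$ for $n\ge C\ln N$.

Equation (5) returns $J_A$ when $\tilde\lambda=\lambda$, by orthogonality of the monomials in $z$. On $\mathcal G$, it follows that
$$D(x)=\sum_{i,z}c_{i,z}(x)\,[\bar\lambda_i(z)-\lambda_i(z)],\qquad|c_{i,z}(x)|\le C.$$
Color the sites with at most $dk$ colors so that no term contains two sites of the same color. Fix one color and condition on the training spins of all other colors. The counts $m$ of this color are then fixed, and the corresponding $K$ are independent.

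If all these $m$ are at least $cn$, the contribution of this color is sub-Gaussian with variance proxy $CN/n$. Its mean has modulus at most $CNe^{-cn}\le C\sqrt{N/n}$. A union bound over colors completes the proof. ∎

*Translation-invariant case.* Here $\lambda_i=\lambda$ does not depend on $i$. Choose a set $U$ of at least $cN$ sites with disjoint sets $\{i\}\cup\partial i$, and add the counts over $U$. Each $m$ now stochastically dominates ${\rm Bin}(n|U|,c)$, and given the spins outside $U$, each $K$ is again binomial. The error $D(x)$ is a sum of boundedly many terms with coefficients $O(N)$. The same proof gives variance proxy $CN^2/(nN)$, bias $CNe^{-cnN}$, and $\mathbb P(\mathcal G^c)\le Ce^{-cnN}$. Lemma 1 therefore holds for all $n\ge1$.

**Lemma 2.** *For $\beta\in[\beta_-,\beta_+]$ and all $v$, we have $P_\beta(v\le H\le v+1)\le C/\sqrt N$ and $V\ge cN$.*

*Proof.* The numbers $W_i=\sum_{A\ni i}J_A^2$ satisfy $W_i\le d$ and $\sum_iW_i\ge aN$. Hence at least $aN/(2d)$ sites have $W_i\ge a/2$. The local field $\sum_{A\ni i}J_Az_{A\setminus i}$ has mean square $W_i$ over uniform $z$. For each of these sites, some pattern $z^i$ therefore gives a field of modulus at least $\sqrt{a/2}$.

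Greedily choose a set $U$ of at least $cN$ such sites with disjoint sets $\{i\}\cup\partial i$. The number $m$ of sites $i\in U$ that show $z^i$ stochastically dominates ${\rm Bin}(|U|,c)$. Given the spins outside $U$, the energy is a constant plus a sum of independent terms. Of these, $m$ take two values at distance at least $2\sqrt{a/2}$, each with probability at least $p_0$. In particular, $V\ge c\,\mathbb Em\ge cN$.

The Kolmogorov–Rogozin inequality [21] states that $q(\sum X_i)\le C[\sum(1-q(X_i))]^{-1/2}$ for independent $X_i$. Here $q(X)$ is the largest probability that $X$ assigns to a closed interval of a given length, which we take to be $\sqrt{a/2}$. A unit interval thus has conditional probability at most $C/\sqrt{m+1}$. Finally, $\mathbb E(m+1)^{-1/2}\le C/\sqrt N$ by the binomial domination. ∎

## Appendix B. Details on learning by confusion

The log-ratio $\Lambda=\ln(Q_2/Q_1)$ is a function of the energy. Its derivative is an average of $\beta$ over class 1 minus an average of $\beta$ over class 2. It therefore lies between $-\beta_+$ and minus the gap between the classes. Thus $\Lambda$ has a single zero $t$, a standard property also used in Ref. [8], and
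$$I_{\rm LBC}=Q_2(H\le t)-Q_1(H\le t),\qquad|Q_2-Q_1|=(Q_1+Q_2)\,|\tanh(\Lambda/2)|.\tag{9}$$

*Proof of Eq. (4).* On a resolving grid, $|\Lambda|\ge b\delta|H-t|$. By Lemma 2, $|H-t|\ge c\sqrt N$ with probability at least $1/2$ under each class. Hence $I_{\rm LBC}\ge c\delta\sqrt N=c/\sqrt\kappa$.

For adjacent grid points,
$$\sum_x\sqrt{P_\beta P_{\beta'}}=\exp\Big[f\big(\tfrac{\beta+\beta'}2\big)-\tfrac{f(\beta)+f(\beta')}2\Big]\ge e^{-\delta^2\kappa N/8}=e^{-1/8}.$$
Cauchy–Schwarz gives $\sum_x\min(P_\beta,P_{\beta'})\ge e^{-1/4}/2$. Applying this to the two central points of the window gives $1-I_{\rm LBC}\ge e^{-1/4}/(2l)$. ∎

*Proof of Theorem 1.* Condition on the training data and define
$$I'=\sup_v\,[Q_2(\tilde H\le v)-Q_1(\tilde H\le v)]\le I_{\rm LBC}.$$
The Dvoretzky–Kiefer–Wolfowitz inequality [22] bounds the probability that an empirical distribution function has uniform error above $\varepsilon$ by $2e^{-2n\varepsilon^2}$. Each $\tilde F_y$ is an average of such functions. By Minkowski's inequality, for every $r\ge1$,
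$$\|\tilde I_{\rm LBC}-I'\|_r\le C\sqrt{r/n}.$$

The tests $H\le t$ and $\tilde H\le t$ can disagree only if $|D|\ge|H-t|$. By (9),
$$0\le I_{\rm LBC}-I'\le C\sum_x(Q_1+Q_2)(x)\,\min(1,|H(x)-t|)\,\mathbf 1\{|D(x)|\ge|H(x)-t|\}.$$
Minkowski's inequality and Lemma 1 give, with $s=C\sqrt{rN/n}$,
$$\|\mathbf 1_{\mathcal G}(I_{\rm LBC}-I')\|_r\le C\sum_x(Q_1+Q_2)(x)\,\min(1,|H(x)-t|)\,e^{-(H(x)-t)^2/s^2}.$$
Split the sum into shells $j\le|H-t|<j+1$. By Lemma 2, each shell has mass at most $C/\sqrt N$. The right-hand side is therefore at most
$$\frac C{\sqrt N}\Big(\sup_{v\ge0}ve^{-v^2/s^2}+\sum_{j\ge1}e^{-j^2/s^2}\Big)\le\frac{Cs}{\sqrt N}\le C\sqrt{r/n}.$$

Markov's inequality with $r=cn\varepsilon^2$ gives the claimed tail on $\mathcal G$. If this $r$ is below $1$, the claim is trivial. We may assume $\varepsilon\le1$, so $\mathbb P(\mathcal G^c)$ is absorbed into the bound. ∎

*Proof of Theorem 2(a).* We use the following result of Klivans and Meka [23]. For a binary Markov random field of fixed order and bounded local interaction strength, with nonzero coefficients bounded away from zero, the dependency graph is recovered in polynomial time from $O(\ln(N/\zeta))$ samples with probability $1-\zeta$. Take $\zeta=e^{-cn}$. Then apply Theorem 1 with $\mathcal A$ the family of cliques of at most $k$ sites, which still has bounded degree. ∎

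*Proof of Theorem 2(b).* Let $m=N/4$, and divide the spins into four blocks $y,u,v,w$ of size $m$. Compare
$$H_0=-\sum_iy_i,\qquad H_{\sigma,\tau}=H_0-\sum_iu_iv_{\sigma(i)}w_{\tau(i)},$$
where $\sigma,\tau$ are permutations. The energies are sums of $m$ and $2m$ independent, identically distributed signs, respectively. Let $\Phi$ be the standard normal distribution function and $\chi=\operatorname{sech}\beta_-$. By (9) and the central limit theorem, the two indicators converge to the distinct values $2\Phi(\chi/2)-1$ and $2\Phi(\chi/\sqrt2)-1$.

It remains to show that $n'\le c\ln N$ snapshots cannot distinguish $H_0$ from $H_{\sigma,\tau}$ with uniformly random $\sigma,\tau$. Choose $c$ so that $X:=2^{n'}\le m^{1/5}$. The likelihood ratio of one snapshot is $\prod_i(1+\vartheta\,u_iv_{\sigma(i)}w_{\tau(i)})$, where $\vartheta=\tanh\beta\le\tanh\beta_+$.

Under $H_0$, the product of the ratios for $(\sigma,\tau)$ and $(\sigma',\tau')$ has expectation $\prod_O(1+\vartheta^{2|O|})$. Here $O$ runs over the orbits of the group generated by $\sigma^{-1}\sigma'$ and $\tau^{-1}\tau'$, which are independent uniform permutations. Let $R$ be the number of orbits. Since $X^R\le2(X^R-X)$ for $R\ge2$, the second moment of the full likelihood ratio is at most
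$$(1+\tanh^{2m}\beta_+)^{n'}+2\,\mathbb E(X^R-X).$$

Now $X^R-X$ counts the nonconstant $X$-colorings of $\{1,\dots,m\}$ fixed by both permutations. Its expectation is $\sum\binom m{m_1,\dots,m_X}^{-1}$, summed over all color-class sizes with $\max_jm_j<m$. We split this sum into two parts.

- If $\max_jm_j=m-r$ with $1\le r\le\sqrt m$, there are at most $X^{r+1}$ terms, each at most $m^{-r/2}$. Together these contribute $O(X^2/\sqrt m)$.
- Otherwise, some union of classes has size in $[\sqrt m,m-\sqrt m]$, so the term is at most $2^{-\sqrt m}$. There are at most $(m+1)^X$ such terms.

Both contributions vanish as $m\to\infty$. The second moment tends to $1$, so the total variation distance between the two laws of the data tends to $0$. ∎

## Appendix C. Details on the generative posteriors

We prove Theorem 3. Write $X\lesssim Y$ for $X\le C\omega^pY$, where the absolute exponent $p$ may increase from line to line. Let $\mu_j=\mu(\beta_j)$ and $t_j=-[f(\beta_{j+1})-f(\beta_j)]/\delta_j$. Then
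$$\ln\frac{P_{j+1}}{P_j}=\delta_j(t_j-H),\qquad\mu_{j+1}\le t_j\le\mu_j,\qquad\mu_j-\mu_{j+1}\le1/\delta.\tag{10}$$

*Concentration.* The bound $f''\le\delta^{-2}$ gives $\mathbb E_{\beta_j}e^{\pm\delta(H-\mu_j)}\le e^{1/2}$. There are $nM\le Cn\sqrt{\kappa N}$ snapshots on the grid, all independent of the training data. By Lemma 1 and a union bound, the following hold with probability at least $1-1/N$.

1. Every snapshot has $|D(x)|\lesssim\sqrt{N/n}$.
2. Every snapshot at $\beta_j$ has $|H-\mu_j|\lesssim\sqrt N$.
3. For any prescribed bounded number of functions per grid point with $|\varphi(H)|\le B(1+\delta|H-\mu_j|)^2$, the sample mean differs from the expectation by $\lesssim B/\sqrt n$.

For item 3, truncate at $\delta|H-\mu_j|\le C\omega$ and apply Hoeffding's inequality. The truncation bias is at most $B/n$. We work on this event from now on.

*Normalization constants.* Let $\Psi(v)$ be the mean of $\tanh[\delta_j(v-H)/2]$ under $(P_j+P_{j+1})/2$. By (10), $\Psi(t_j)=0$. For $|v-t_j|\le1/\delta$, the mean of $\delta|H-v|$ is at most $3$, so $\Psi'(v)\ge c\delta$.

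Apply item 3 at $v=t_j\pm C\omega^p/(\delta\sqrt n)$, which lies in this range once $n$ exceeds a sufficiently large power of $\omega$. The empirical version of $\Psi$ changes sign between these two points. Replacing $H$ by $\tilde H$ moves its root by at most $\max|D|$. Hence, for a deterministic $s\lesssim\sqrt{N/n}$,
$$\big|[\tilde t_j-\tilde H(x)]-[t_j-H(x)]\big|\le s\quad\text{for all $j$ and all snapshots }x.\tag{11}$$

The estimated posterior thus lies between the exact posteriors at energies $H-s$ and $H+s$ in the likelihood-ratio order. For both $G=G_{\rm SL}$ and $G=G_{\rm PBM}$, this implies
$$G(H-s)\le\tilde G(x)\le G(H+s).\tag{12}$$

*LBC.* By (11), $|\tilde\Lambda-\Lambda|\le2l\delta s\lesssim n^{-1/2}$. Since $|2P(1|x)-1|=|\tanh(\Lambda/2)|$, item 3 gives the claim.

*SL.* Here $G$ is a logistic function of the energy with the fixed slope parameter $\beta_+-\beta_-$. Hence $\sum_{r\in\mathbb Z}\sup_{[r,r+1]}G'\le C$. Lemma 2 gives $\mathbb E\,G'(H+v)\le C/\sqrt N$ for all $v$, so
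$$\mathbb E[G(H+s)-G(H-s)]\le Cs/\sqrt N.$$
By (12) and item 3, the sample mean of $|\tilde G-G|$ is $\lesssim n^{-1/2}$. By items 1 and 2, the sample covariances of $(\tilde G,\tilde H)$ and $(G,H)$ then differ by $\lesssim\sqrt{N/n}$. By item 3, the latter differs from $\operatorname{Cov}(G,H)$ by the same order.

*PBM.* The posterior at energy $E$ is $\pi_i\propto e^{-\psi(\beta_i)}$ with $\psi(\beta)=\beta E+f(\beta)$. Differentiation gives
$$G'(E)=\frac12\sum_{i,i'}\pi_i\pi_{i'}\frac{(\beta_i-\beta_{i'})^2}{\beta_i\beta_{i'}},$$
which is comparable to $\operatorname{Var}_\pi\beta$. Let $i_*$ be a mode of $\pi$. Since $\psi''\ge cN$ by Lemma 2,
$$\pi_i\le\exp\big[-cN(|\beta_i-\beta_{i_*}|-\delta)_+^2\big].$$
Summing over the grid yields $G'\le CN^{-3/2}/\delta=C\sqrt\kappa/N$ for all $E$.

For a lower bound, suppose $|E-\mu_j|\le2/\delta$. By (10), there are three cases.

- If $1<i_*<M$, then $t_{i_*}\le E\le t_{i_*-1}\le t_{i_*}+2/\delta$.
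- If $i_*=1$, then $t_1\le E\le t_1+3/\delta$.
- If $i_*=M$, then $t_{M-1}-3/\delta\le E\le t_{M-1}$.

In each case, a neighbor of the mode has weight at least $e^{-3}\pi_{i_*}$. Two independent draws from $\pi$ then differ with probability at least $c$, so $G'(E)\ge c\delta^2$.

Take two independent energies at $\beta_j$. By Chebyshev's inequality, both lie within $2/\delta$ of $\mu_j$ with probability at least $9/16$. By Lemma 2, they differ by at least $c\sqrt N$ with probability at least $15/16$. Hence $\operatorname{Var}G\ge c\delta^4N$.

Now put $G_0=\sqrt N\,[G(H)-G(\mu_j)]$ and $E_0=(H-\mu_j)/\sqrt N$. We have shown that
$$|G_0|\le C\kappa\delta|H-\mu_j|,\qquad\operatorname{Var}G_0\ge c/\kappa^2.$$
On the snapshots, both variables are $\lesssim1$. By (12) and item 1, their estimated versions have errors $\lesssim n^{-1/2}$. By item 3, $\operatorname{Cov}(G_0,E_0)$ and $\operatorname{Var}G_0$ are estimated with errors $\lesssim n^{-1/2}$. For $n\ge C\omega^p$, the estimated variance is at least half the true one. The claim follows from
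$$I_{\rm PBM}=\beta_j^2\sqrt N\,\operatorname{Cov}(G_0,E_0)\big/\sqrt{\operatorname{Var}G_0}.\qquad∎$$

## Appendix D. Details on the discriminative lower bound

We prove Theorem 4 by showing that the span of the data is nearly orthogonal to the direction of the energy. The argument is related to Ng's bound for rotationally invariant learners [24].

First, if the $\xi_\nu$ are independent signs that take each value with probability at least $p_0$, then
$$\mathbb E\Big|w_0+\sum_\nu\alpha_\nu\xi_\nu\Big|\ge c\|\alpha\|_2.\tag{13}$$
Indeed, let $Y=\sum\alpha_\nu(\xi_\nu-\xi'_\nu)/2$ for an independent copy $\xi'$. The left-hand side is at least $\mathbb E|Y|\ge(\mathbb EY^2)^{3/2}/(\mathbb EY^4)^{1/2}$. Moreover, $\mathbb EY^2\ge p_0\|\alpha\|_2^2$ and $\mathbb EY^4\le3\|\alpha\|_2^4$.

*Fluctuations of the logit.* Let $g=w\cdot\phi+w_0$, and let $U$ be one checkerboard sublattice. Given the spins outside $U$, we have $g=w_0+\sum_{i\in U}a_ix_i$ with $a_i=\sum_{j\sim i}w_{ij}x_j$. Always $\sum a_i^2\le4\|w\|_2^2$. Since every neighbor pattern has probability at least $p_0^4$, we also have $\mathbb E\sum a_i^2\ge c\|w\|_2^2$. Equation (13) therefore gives
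$$m:=\mathbb E_{(Q_1+Q_2)/2}|g|\ge c\|w\|_2.\tag{14}$$

*Norm of the weights.* We use the small-ball method [25]. Let $n'=2ln$. For each $i\in U$, let $v_i\in\{\pm1\}^{n'}$ list the values, in all snapshots, of the bond to the right of $i$. Given the spins outside $U$, all entries of all $v_i$ are independent. By (13), $\mathbb E|\alpha\cdot v_i|\ge c$ for unit $\alpha$.

Symmetrization and the contraction inequality [26] give, with independent fair signs $\epsilon_i$,
$$\mathbb E\sup_{\|\alpha\|_2=1}\Big|\sum_{i\in U}\big(|\alpha\cdot v_i|-\mathbb E|\alpha\cdot v_i|\big)\Big|\le4\,\mathbb E\Big\|\sum_{i\in U}\epsilon_iv_i\Big\|_2\le4\sqrt{n'|U|}.$$
By Markov's inequality, with probability at least $1-C\sqrt{n/N}$, we have $\sum_i|\alpha\cdot v_i|\ge cN\|\alpha\|_2$ for all $\alpha$. The numbers $\alpha\cdot v_i$ are coordinates of $w$. Cauchy–Schwarz then yields
$$\|w\|_2\ge c\sqrt N\,\|\alpha\|_2.\tag{15}$$

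*Overlap with the energy.* Let $\mu_0$ be the mean energy at one point of the window. Since $\sum\alpha_\nu=0$,
$$w\cdot\mathbf 1=-\sum_\nu\alpha_\nu[H(x^\nu)-\mu_0].$$
By (10), $\mathbb E\sum_\nu[H(x^\nu)-\mu_0]^2\le Cn\kappa N$. With probability at least $1-\sqrt\rho$, we thus have $|w\cdot\mathbf 1|\le C\rho^{-1/4}\sqrt{n\kappa N}\,\|\alpha\|_2$ for all admissible $\alpha$. Together with (14) and (15), this gives $|w\cdot\mathbf 1|\le C\rho^{-1/4}\sqrt{n\kappa}\,m$.

Lattice symmetry implies $\mathbb E_\beta\phi=-\mu(\beta)\mathbf 1/(2N)$. Consequently,
$$|\mathbb E_{Q_2}g-\mathbb E_{Q_1}g|\le l\delta\kappa\,|w\cdot\mathbf 1|\le C\rho^{1/4}\kappa^{-1/2}\,m.$$

*The loss.* For $y=\pm1$, we have $\ln(1+e^{-yg})=\ln2+\ln\cosh(g/2)-yg/2$. By Jensen's inequality,
$$\mathcal L-\ln2\ge\ln\cosh(m/2)-\tfrac14|\mathbb E_{Q_2}g-\mathbb E_{Q_1}g|\ge c\min(m^2,m)-C\rho^{1/4}\kappa^{-1/2}m.$$
For small $\rho$, the condition $\mathcal L\le\ln2$ therefore forces $m\le C\rho^{1/4}\kappa^{-1/2}$. Finally, $\tilde I_{\rm dis}=\mathbb E|\tanh(g/2)|\le m/2$, and (4) completes the proof. ∎

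## Appendix E. Details on histogram binning

Hats denote histograms. For either histogram estimator, $1-\tilde I=\sum\min(\hat Q_1,\hat Q_2)$. This is at most the fraction of class-2 observations that also occur in class 1. We call this the *collision bound*.

*Proof of Theorem 5.* We use a typical-set argument. For $\beta,\beta'$ in the window, consider $-\ln P_\beta(x)=\beta H(x)+f(\beta)$ with $x\sim P_{\beta'}$. Since $f''\le\kappa N$ and the window has width at most $2l\delta$, its mean is within $C\sqrt{\kappa N}$ of $S$. Its variance is at most $C\kappa N$. Hence the set
$$\mathcal T=\{x:\ |\ln P_\beta(x)+S|\le u\sqrt{\kappa N}\ \text{ for all $\beta$ in the window}\}$$
has probability at least $1-C/u^2$ at each temperature of the window.

In case (a), the collision bound gives
$$\mathbb E(1-\tilde I_{\rm hist})\le C/u^2+l\,n\,e^{-S+u\sqrt{\kappa N}}\le C/u^2.$$
In case (b), we use $|\mathcal T|\le e^{S+u\sqrt{\kappa N}}$ to obtain
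$$\mathbb E\|\hat P_\beta-P_\beta\|_1\le2P_\beta(\mathcal T^c)+\sqrt{|\mathcal T|/n}\le C/u^2.$$
The triangle inequality finishes the proof. ∎

*Proof of Theorem 6.* For (a), Eq. (9) gives $I'=I_{\rm LBC}$. Integrating the Dvoretzky–Kiefer–Wolfowitz tail shows that the uniform error of each $\tilde F_y$ has $L^2$ norm at most $n^{-1/2}$. This gives the bound $4/n$. Appendix C applies unchanged with $D=0$.

For (b), Lemma 2 shows that each energy has probability at most $C/\sqrt N$. The collision bound then gives the first inequality. For the second, the expected $\ell_1$ error of an energy histogram is at most $n^{-1/2}\sum_E\sqrt{P_\beta(H=E)}$. By Cauchy–Schwarz,
$$\Big(\sum_E\sqrt{P_\beta(H=E)}\Big)^2\le(1+\delta^2V)\sum_{E\in\mathbb Z}\frac1{1+\delta^2(E-\mu)^2}\le C\sqrt{\kappa N}.$$
Since $Q_2/Q_1$ depends only on the energy, passing to energies preserves (2), and the claim follows. ∎
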